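\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,dsfont}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{assump}{Assumption}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dbl}{d_{\rm BL}}
\newcommand{\IN}{\llbracket 1,N\rrbracket}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sm}{\mathsf{m}}
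\newcommand{\step}[2]{\medskip\noindent$\diamond$ {\sc Step #1}: #2\par\noindent}
\allowdisplaybreaks

\title[Multi-agent systems over arbitrary hypergraphs]{Mean-field limit of non-exchangeable multi-agent systems over arbitrary hypergraphs of bounded weighted degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the mean-field limit of multi-agent systems with higher-order interactions over hypergraphs whose weighted degrees are uniformly bounded. The hypergraphs may be dense or sparse, directed and signed, and hyperedges whose size diverges with the number of agents may carry a fixed share of the force. The kernels are bounded and Lipschitz, and have a limit at large orders. For independent initial data and negligible loops, a subsequence converges to a Vlasov equation over a measure-valued hypergraphon, provided that no agent has a dominant influence. For non-negative weights we prove that this last condition is also necessary. For arbitrary tight initial data, the limit exists in law with no condition on influences. In the dense case, we remove from the theorem of Ayi, Pouradier Duteil and Poyato the Sobolev regularity, the symmetry, and the requirement of identically distributed data. We also answer their question on hypertree observables, and show that these observables decide whether the whole sequence converges.
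\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Models of collective motion, opinion formation and synchronization describe a large population through the forces that its members exert on each other. In many of them the agents are not interchangeable, and the elementary interaction involves a group rather than a pair \cite{Bat}. Both features are captured by placing the agents on the vertices of a weighted hypergraph, so that their states $X_i^N\in\R^d$ obey
\begin{equation}\label{eq:system}
\frac{dX_i^N}{dt}=\sum_{\ell=1}^{N-1}\sum_{\bj_\ell\in\IN^\ell}w^{\ell,N}_{i\bj_\ell}\,K_\ell(X_i^N,X_{j_1}^N,\ldots,X_{j_\ell}^N),\qquad X_i^N(0)=X_{i,0}^N,\quad i\in\IN.
\end{equation}

Ayi, Pouradier Duteil and Poyato \cite{APP} identified the limit of \eqref{eq:system} as $N\to\infty$ in the dense scaling $0\le w^{\ell,N}_{i\bj_\ell}\le WN^{-\ell}$. Their theorem requires symmetric weights and kernels, {\it i.i.d.}\ initial data, and kernels $K_\ell\in H^{d(\ell+1)/2+\varepsilon}$. It also requires summability conditions under which large hyperedges contribute uniformly little to the force. For pairwise interactions, Jabin, Poyato and Soler \cite{JPS} reached sparse graphs. They assume bounded row and column sums, uniformly small weights, and regular initial densities. We know of no counterpart of their theorem for hypergraphs.

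This article proves the mean-field limit for \eqref{eq:system} under a bound on the row sums, and determines when it is valid. The limit is the Vlasov equation
\begin{equation}\label{eq:vlasov}
\partial_t\mu_t^\xi+\divop_x\big(F_w[\mu_t](\cdot,\xi)\,\mu_t^\xi\big)=0,\qquad \mu^\xi_{t=0}=\mu_0^\xi,\qquad \xi\in[0,1],
\end{equation}
with the force
\begin{equation}\label{eq:force}
\begin{aligned}
F_w[\mu](x,\xi):={}&\sum_{\ell=1}^\infty\int_{[0,1]^\ell}\left(\int_{\R^{d\ell}}K_\ell(x,\bx_\ell)\,d\mu^{\xi_1}(x_1)\cdots d\mu^{\xi_\ell}(x_\ell)\right)w_\ell^\xi(d\bxi_\ell)\\
&+\int_{\cP([0,1])}K_\infty\left(x,\int_0^1\mu^\zeta\,m(d\zeta)\right)w_\infty^\xi(dm).
\end{aligned}
\end{equation}
The weights $w_\ell^\xi$ are now measures, which accounts for sparsity. The last term accounts for hyperedges of diverging size, each of which is described by the distribution $m$ of its labels. Our hypotheses are the following.

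\begin{assump}[On the interaction kernels]\label{as:K}~
\begin{enumerate}[label=(\roman*)]
\item {\bf (Bounded-Lipschitz kernels)}: There are $B,L>0$ such that, for all $\ell\in\N$,
$$|K_\ell|\le B,\qquad |K_\ell(x,\bx_\ell)-K_\ell(y,\by_\ell)|\le L\max\{|x-y|,|x_1-y_1|,\ldots,|x_\ell-y_\ell|\}.$$
\item {\bf (Limit at large orders)}: There is a uniformly continuous $K_\infty:\R^d\times\cP(\R^d)\to\R^d$ with
$$\lim_{\ell\to\infty}\ \sup_{x,\bx_\ell}\Big|K_\ell(x,\bx_\ell)-K_\infty\Big(x,\frac1\ell\sum_{k=1}^\ell\delta_{x_k}\Big)\Big|=0.$$
\end{enumerate}
\end{assump}

We call such kernels \emph{admissible}. After a normalization, the setting of \cite{APP} falls within the case $K_\infty=0$, see Section \ref{ss:examples}. A tuple $(i,j_1,\ldots,j_\ell)$ is a \emph{loop} if two of its entries coincide.

\begin{assump}[On the coupling weights]\label{as:w}
The weights are real numbers, and:
\begin{enumerate}[label=(\roman*),start=3]
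\item {\bf (Bounded weighted degree)}: There is $W>0$ with $\sum_{\ell}\sum_{\bj_\ell}|w^{\ell,N}_{i\bj_\ell}|\le W$ for all $N$ and $i$.
\item {\bf (Negligible loops)}: $r_N:=\max_i\sum_\ell\sum_{\bj_\ell:\,(i,\bj_\ell)\text{ is a loop}}|w^{\ell,N}_{i\bj_\ell}|\to0$.
\end{enumerate}
\end{assump}

The influence of agent $j$ on agent $i$ is measured by the substochastic matrix $P=P_N$ below. From it we build a PageRank-type row vector $\pi=\pi_N$:
\begin{equation}\label{eq:P}
P_{ij}:=\frac1W\sum_{\ell=1}^{N-1}\sum_{\bj_\ell}|w^{\ell,N}_{i\bj_\ell}|\,\frac{\#\{k:\,j_k=j\}}{\ell},\qquad \pi:=\sum_{n=0}^\infty2^{-n-1}uP^n,\qquad u:=\Big(\frac1N,\ldots,\frac1N\Big).
\end{equation}
Thus $\pi$ weighs each agent by its direct and indirect influence on the population. We have
\begin{equation}\label{eq:pi}
\sum_i\pi_i\le1,\qquad u\le2\pi,\qquad \pi P\le2\pi .
\end{equation}
Set $\lambda_i^N:=\Law(X_{i,0}^N)$ and $\sigma_i^N:=\iint\min\{|x-y|,1\}\,d\lambda_i^N(x)\,d\lambda_i^N(y)$.

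\begin{assump}[On the initial data]\label{as:X}~
\begin{enumerate}[label=(\roman*),start=5]
\item {\bf (Tightness)}: The measures $\sum_i\pi_i\lambda_i^N$, $N\in\N$, are tight.
\item {\bf (Independence)}: For each $N$, the variables $X^N_{1,0},\ldots,X^N_{N,0}$ are independent.
\end{enumerate}
\end{assump}

\begin{assump}[On the absence of dominant agents]\label{as:MF}
We have
$$\varepsilon_N:=\sum_{i,j=1}^N\pi_i\,P_{ij}^2\,\sigma_j^N\longrightarrow0 .$$
\end{assump}

Condition (v) holds if $\sup_{N,i}\E|X_{i,0}^N|<\infty$. Assumption \ref{as:MF} holds if $\max_{i,j}P_{ij}\to0$, and also whenever the initial data are deterministic. If the column sums of $P$ are uniformly bounded, as they are for symmetric weights, then $\pi$ can be replaced by $u$ in both conditions. Informally, our main result reads as follows.

\begin{theo}\label{theo:main}~
\begin{enumerate}[label=(\alph*)]
\item Under Assumptions \ref{as:w}, \ref{as:X} and \ref{as:MF}, there are a subsequence $N_k\to\infty$ and limit data $(w,\mu_0)$ such that, for all admissible kernels, the system \eqref{eq:system} converges along $N_k$ to the unique solution of \eqref{eq:vlasov}-\eqref{eq:force}.
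\item For non-negative weights, Assumption \ref{as:MF} is necessary. Suppose that it fails, and give each agent two more coordinates starting at zero. Then for some admissible kernels the one-particle distribution is not approximated by the Vlasov equation with the given weights and initial laws.
\item Under (iii) and (v) alone, and so for arbitrarily correlated initial data, the empirical measures converge in law along a subsequence, for all admissible kernels. The limit is the $x$-marginal of a possibly random solution of \eqref{eq:vlasov}-\eqref{eq:force}.
\end{enumerate}
\end{theo}

The precise statements are Theorem \ref{theo:rigorous}, Proposition \ref{pro:necessity} and Theorem \ref{theo:arbitrary}. Even for graphs, part (a) goes beyond \cite{JPS}, since it needs neither a bound on the column sums nor regularity of the initial laws. The degree bound (iii) cannot be replaced by bounds on all moments of the degrees (Section \ref{ss:examples}).

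We also settle two questions left open in \cite[Section 8]{APP}. The first asks to remove the hypothesis of identically distributed data. Theorem \ref{theo:dense} does so while keeping the convergence of the hypergraphs in the cut distance, and it dispenses with symmetry and Sobolev regularity as well. The second asks how this convergence compares with that of the observables indexed by hypertrees. It is strictly stronger (Remark \ref{rem:question}). Moreover, convergence of the observables is necessary and sufficient for the whole sequence to converge for all kernels with $K_\infty=0$ (Theorem \ref{theo:trees}).

The proof attaches to each agent a \emph{type}, which records its initial law and, recursively, the types met in its hyperedges. Types form a Polish space that carries a Vlasov equation of its own, and every system under consideration is a pullback of that one equation. The limit then follows from the continuity of its solution with respect to the type.

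Section \ref{sec:prelim} reviews earlier work and sets up the limit objects. Section \ref{sec:independence} proves propagation of independence and the necessity of Assumption \ref{as:MF}. Section \ref{sec:wp} treats well-posedness, and Section \ref{sec:stability} treats stability and compactness. The limit theorems are proved in Section \ref{sec:limit}. Section \ref{sec:conclusions} lists what remains open.

\medskip

\noindent{\bf Notation:} We write $\IN=\{1,\ldots,N\}$ and $\bj_\ell=(j_1,\ldots,j_\ell)$, and likewise $\bx_\ell$, $\bxi_\ell$. For a Polish space $S$, the space $\cP(S)$ of probability measures carries the narrow topology. On $\cP(\R^d)$ and $\cP(\R^d\times[0,1])$ we use the distance $\dbl$ dual to the functions that are $1$-Lipschitz and bounded by $1$. A Borel family $(\mu^\xi)_{\xi\in[0,1]}\subset\cP(\R^d)$ is identified with the measure $\mu^\xi(dx)\,d\xi$, and
$$d_p(\mu,\bar\mu):=\Big(\int_0^1\dbl(\mu^\xi,\bar\mu^\xi)^p\,d\xi\Big)^{1/p},\qquad 1\le p<\infty .$$
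This is the distance $d_{p,\nu}$ of \cite{APP}. A \emph{rearrangement} is a Borel measure-preserving map of $[0,1]$ that is invertible modulo null sets. The map $i_N:[0,1]\to\IN$ equals $i$ on $[\frac{i-1}N,\frac iN)$, and $i_N(1)=N$. Finally, $\chi(s):=\max\{-1,\min\{s,1\}\}$. We omit the index $N$ when no confusion can arise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph limits and mean-field limits}

Besides \cite{APP,JPS}, the closest results known to us are the following. Kuehn and Xu \cite{KX} use measure-valued weights for hypergraphs of bounded rank, with finite systems obtained by discretizing a prescribed limit. For dense graphs, Zhou \cite{Zhou} proves joint compactness of weights and initial data and relates the tree observables to fractional isomorphism. Cabrera-Nyst and Poyato \cite{CP} allow independent, non-identically distributed data on dense co-evolving graphs. Paul, Rossi and Tr\'elat \cite{PRT} let the order of an all-to-all interaction tend to infinity, using limits of kernels of the kind in (ii). For graphs with degrees of order one, limits are obtained through local weak convergence in \cite{LRW,ORS}.

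Several of our tools are borrowed. Types are a hypergraph version of the iterated degree measures of Greb\'ik and Rocha \cite{GR}. These were used to study message-passing neural networks in \cite{BLHVM} and, on sparse graphs, in \cite{AGL}. The inverse-limit construction of a universal type space comes from game theory \cite{MZ,BD}. The comparison with an independent auxiliary system follows \cite{Sz,JPS,APP}. For symmetric matrices, the condition $\frac1N\sum_{i,j}P_{ij}^2\to0$ is familiar from the mean-field approximation of spin systems \cite{BM}.

\subsection{Extended hypergraphons of unbounded rank}

\begin{defi}[Space of hyperedges]
For a Polish space $V$, let
$$\cE(V):=\bigsqcup_{\ell\in\N}V^\ell\ \sqcup\ \cP(V).$$
An element $e\in V^\ell$ has order $|e|=\ell$ and profile $m_e=\frac1\ell\sum_k\delta_{e_k}$. An element $e\in\cP(V)$ has order $\infty$ and profile $m_e=e$. Each $V^\ell$ is open and closed, with its product topology. Convergence $e_n\to e\in\cP(V)$ means that $|e_n|\to\infty$ and $m_{e_n}\to e$.
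\end{defi}

The space $\cE(V)$ is Polish. Indeed, let $e^{(\ell)}$ be $e$ if $|e|=\ell$, and an isolated point $*$ otherwise. Then $e\mapsto(|e|,m_e,(e^{(\ell)})_\ell)$ identifies $\cE(V)$ with a closed subset of $(\N\cup\{\infty\})\times\cP(V)\times\prod_\ell(V^\ell\sqcup\{*\})$.

The map $e\mapsto m_e$ is continuous and \emph{proper}. To see this, suppose that $m_{e_n}$ converges. Along a subsequence, either $|e_n|\to\infty$, and then $e_n$ converges, or $|e_n|=\ell$ is constant. In the latter case each entry has mass at least $1/\ell$, so the entries stay in a compact set by tightness.

A Borel map $h:V\to V'$ induces a Borel map $\cE h:\cE(V)\to\cE(V')$, acting entrywise on tuples and by push-forward on measures. It is continuous if $h$ is.

Let $\cM_W(S)$ be the Polish space of pairs $\omega=(\omega_+,\omega_-)$ of non-negative measures on $S$ of total mass at most $W$, with narrow convergence of both components. We write $|\omega|=\omega_++\omega_-$ and $\int f\,d\omega=\int f\,d\omega_+-\int f\,d\omega_-$. Push-forwards act on both components. For non-negative weights, one takes $\omega_-=0$ throughout the paper.

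\begin{defi}[Networks]
A network is a triple $(V,w,\mu_0)$, where $V$ is Polish and the maps $\xi\mapsto w^\xi\in\cM_W(\cE(V))$ and $\xi\mapsto\mu_0^\xi\in\cP(\R^d)$ are Borel. We write $w_\ell^\xi$ for the restriction of $w^\xi$ to order $\ell\in\N\cup\{\infty\}$. When $V=[0,1]$, we call $w$ an extended UR-hypergraphon.

A morphism from $(V,w,\mu_0)$ to $(V',w',\mu_0')$ is a Borel map $h:V\to V'$ such that, for every $\xi\in V$,
$$(\mu_0')^{h(\xi)}=\mu_0^\xi,\qquad (w')^{h(\xi)}=(\cE h)_\#w^\xi .$$
\end{defi}

The force \eqref{eq:force} makes sense on any network, with $V$ in place of $[0,1]$. We write it as
$$F_w[\mu](x,\xi)=\int_{\cE(V)}\bar K[\mu](x,e)\,w^\xi(de),$$
where
$$\bar K[\mu](x,e):=\begin{cases}\int K_\ell(x,\bx_\ell)\,d\mu^{e_1}(x_1)\cdots d\mu^{e_\ell}(x_\ell),&|e|=\ell<\infty,\\[2pt] K_\infty\big(x,\int\mu^\zeta\,e(d\zeta)\big),&|e|=\infty.\end{cases}$$

The finite hypergraph gives $w^{N,i}:=\sum_{\ell,\bj_\ell}w^{\ell,N}_{i\bj_\ell}\delta_{\bj_\ell}$ on $V=\IN$, split into its positive and negative parts. With it we form the \emph{law network} $(\IN,w^N,(\lambda_i^N)_i)$ and the random \emph{empirical network} $(\IN,w^N,(\delta_{X^N_{i,0}})_i)$. Note that
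\begin{equation}\label{eq:Pprofile}
\int m_e\,|w^{N,i}|(de)=W\sum_jP_{ij}\,\delta_j .
\end{equation}

\subsection{Some examples}\label{ss:examples}~

\medskip\noindent$\diamond$ {\bf (Dense hypergraphs)} Let $c_\ell$ be $\Vert K_\ell\Vert_\infty$ plus the Lipschitz constant of $K_\ell$ with respect to the maximum in (i). Suppose that
\begin{equation}\label{eq:dense}
0\le w^{\ell,N}_{i\bj_\ell}\le WN^{-\ell},\qquad \sum_{\ell=1}^\infty c_\ell<\infty .
\end{equation}
This is implied by the hypotheses of \cite{APP}. Choose $\beta_\ell>0$ with $\sum_\ell\beta_\ell=1$ and $c_\ell/\beta_\ell\to0$. Replacing $w^{\ell,N}$ by $\beta_\ell w^{\ell,N}$ and $K_\ell$ by $K_\ell/\beta_\ell$ leaves \eqref{eq:system} unchanged. The new kernels are admissible with $K_\infty=0$. The new weights satisfy (iii), and
$$P_{ij}\le\frac1N,\qquad\pi\le u,\qquad\varepsilon_N\le\frac1N,\qquad r_N\le W\sum_\ell\beta_\ell\min\Big\{1,\frac{\ell^2}N\Big\}\to0 .$$
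Hence Assumptions \ref{as:w} and \ref{as:MF} hold, and (v) follows from the tightness of $\frac1N\sum_i\lambda_i^N$.

\medskip\noindent$\diamond$ {\bf (Sparse hypergraphs and large groups)} Suppose that agent $i$ averages over $D_i$ loop-free hyperedges of order at least $\ell_i$, and that $D_{ij}$ of them contain $j$. Then $W=1$ and $P_{ij}\le D_{ij}/(D_i\ell_i)$. So Assumption \ref{as:MF} holds if the $D_{ij}$ are bounded and $\min_iD_i\to\infty$, however slowly. It also holds if $\min_i\ell_i\to\infty$, even when each agent has a single hyperedge. In that case only the last term of \eqref{eq:force} survives. A typical admissible kernel is $K_\ell(x,\bx_\ell)=G(x,\frac1\ell\sum_k\psi(x_k))$, with $G$ and $\psi$ bounded and Lipschitz.

\medskip\noindent$\diamond$ {\bf (Moment bounds on the degrees are not enough)} Take $d=1$, pairwise interactions $K_1(x,y)=\chi(y)$, and {\it i.i.d.}\ data uniform on $[-\frac12,\frac12]$. Let $M=\lfloor\sqrt N\rfloor$ and $D=\log^2N$. Set $w_{ij}=D/M$ for $i,j\le M$, $w_{ij}=1/M$ for $j\le M<i$, and $w_{ij}=0$ otherwise. The weights tend to zero uniformly, and $\frac1N\sum_i(\sum_jw_{ij})^p\to1$ for every $p<\infty$.

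The first $M$ agents share a displacement $s$, which solves $s'=\frac DM\sum_{j\le M}\chi(X_{j,0}+s)$. Let $a$ be their initial mean, so that $|a|\ge1/M$ with probability tending to one. We have $s=a(e^{Dt}-1)$ until $|s|=\frac12$, and $|s'|\ge D/2$ afterwards. Hence $|s|\ge\frac32$ from the time $(\log(1+M)+2)/D\to0$ on. From then on, all the other agents move with velocity ${\rm sign}(a)$. The empirical measure therefore converges in law to the uniform distribution on $[-\frac12,\frac12]\pm t$ with a random sign, and there is no deterministic limit.

\subsection{Functional setting}

We use four standard facts about a Polish space $S$; see \cite{Kal} for the underlying theorems.
\begin{enumerate}[label=(F\arabic*)]
\item Let $\omega_n\to\omega$ in $\cM_W(S)$ or $\cP(S)$. If $f_n,f$ are uniformly bounded Borel functions with $f_n(s_n)\to f(s)$ whenever $s_n\to s$, then $\int f_n\,d\omega_n\to\int f\,d\omega$. This follows from Skorokhod's representation.
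\item Measures $\rho_n$ of bounded mass on $\cM_W(S)$ or $\cP(S)$ are tight if their intensities $\int|\omega|\,\rho_n(d\omega)$ are tight. This follows from Markov's inequality and Prokhorov's theorem.
\item If $S=\varprojlim S_n$ is an inverse limit of Polish spaces under continuous maps, the natural map $\cM_W(S)\to\varprojlim\cM_W(S_n)$ is a homeomorphism. The same holds for $\cP$, and hence for $\cE$. This is Kolmogorov's extension theorem, together with the fact that narrow convergence on a countable product is convergence of the finite-dimensional marginals.
\item There is a countable set $\mathcal F\subset C_b(S)$ such that, for each $\ell$, narrow convergence of non-negative measures on $S^\ell$ to a given limit can be tested on the products $f_1\otimes\cdots\otimes f_\ell$ with $f_k\in\mathcal F$. One takes the monomials in an embedding of $S$ into the Hilbert cube. Passing to almost surely convergent subsequences, convergence in probability of random measures can be tested in the same way.
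\end{enumerate}

\begin{lem}[Rearrangements]\label{lem:rearr}
Let $g_n,g:[0,1]\to S$ be Borel maps such that the law of $g_n$ under Lebesgue measure converges to that of $g$. Then there are rearrangements $\Phi_n$ such that $g_n\circ\Phi_n\to g$ in measure.
\end{lem}

\begin{proof}
Fix $\eta>0$. Choose finitely many disjoint Borel sets $A_a$ of diameter at most $\eta$, whose boundaries are null for the law of $g$, and whose union has mass at least $1-\eta$. Then $|g_n^{-1}(A_a)|\to|g^{-1}(A_a)|$. Borel subsets of $[0,1]$ of equal measure are isomorphic modulo null sets \cite[Theorem 17.41]{Kec}. Hence some rearrangement $\Phi_n$ sends each $g^{-1}(A_a)$ into $g_n^{-1}(A_a)$, up to a set of measure $o(1)$. Then $g_n\circ\Phi_n$ and $g$ are $\eta$-close outside a set of measure $\eta+o(1)$. We conclude by letting $\eta\to0$ slowly.
\end{proof}

For a Borel map $Z:\R^d\times V\to\R^d$, let $Z_\#\mu_0$ be the family $(Z(\cdot,\xi)_\#\mu_0^\xi)_\xi$, and set
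$$\mathcal G[Z](x,\xi):=F_w[Z_\#\mu_0](Z(x,\xi),\xi).$$

\begin{lem}[Flow of a network]\label{lem:picard}
For admissible kernels and any network, the force is bounded by $BW$ and is $LW$-Lipschitz in $x$. The iterates
$$Z^{(0)}_t(x,\xi):=x,\qquad Z^{(n+1)}_t(x,\xi):=x+\int_0^t\mathcal G[Z_s^{(n)}](x,\xi)\,ds$$
converge to the unique Borel solution $Z$ of $Z_t(x,\xi)=x+\int_0^t\mathcal G[Z_s](x,\xi)\,ds$, with
\begin{equation}\label{eq:picard}
\sup_{x,\xi}|Z_t-Z_t^{(n)}|\le BWt\,\frac{(LWt)^n}{(n+1)!}.
\end{equation}
Both $Z_t^{(n)}$ and $Z_t$ are $e^{LWt}$-Lipschitz in $x$.
\end{lem}

\begin{proof}
Let $Y,Y'$ be random vectors with $|Y-Y'|\le r$ almost surely, and let $|x-x'|\le r$. Apply (i) to $\ell$ independent copies of $(Y,Y')$ and let $\ell\to\infty$. By (ii) and the law of large numbers,
$$|K_\infty(x,\Law Y)|\le B,\qquad |K_\infty(x,\Law Y)-K_\infty(x',\Law Y')|\le Lr.$$
Together with (i), this gives the bounds on the force, and also
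$$\sup|\mathcal G[Z]-\mathcal G[Z']|\le LW\sup|Z-Z'|.$$
Existence, uniqueness and \eqref{eq:picard} follow by Picard's argument. The Lipschitz bound follows by induction on $n$.
\end{proof}

The estimate \eqref{eq:picard} is the same for all networks. This is what allows us to argue one iterate at a time.

\section{Propagation of independence over hypergraphs}\label{sec:independence}

If $Z$ is the flow of the empirical network, then $X_i^N(t)=Z_t(X_{i,0}^N,i)$ is the solution of \eqref{eq:system}. If $\bar Z$ is the flow of the law network, then $\bar X_i^N(t):=\bar Z_t(X_{i,0}^N,i)$ solves the auxiliary system
\begin{equation}\label{eq:mckean}
\frac{d\bar X_i^N}{dt}=\sum_{\ell,\bj_\ell}w^{\ell,N}_{i\bj_\ell}\int K_\ell(\bar X_i^N,\bx_\ell)\,d\bar\lambda_t^{N,j_1}(x_1)\cdots d\bar\lambda_t^{N,j_\ell}(x_\ell),\qquad \bar\lambda_t^{N,j}:=\Law(\bar X_j^N(t)).
\end{equation}
Under (vi), the processes $\bar X_i^N$ are independent. We say that kernels are \emph{$M$-regular} if, for all $\ell$,
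$$|K_\ell(x,\bx_\ell)-K_\ell(y,\by_\ell)|\le M\Big(|x-y|+\frac1\ell\sum_{k=1}^\ell\min\{|x_k-y_k|,1\}\Big).$$

\begin{lem}[Approximation of the kernels]\label{lem:approx}
For admissible kernels and $\eta>0$, there are $M$ and $M$-regular kernels $K^\eta_\ell$ with $\sup_\ell\Vert K_\ell-K_\ell^\eta\Vert_\infty\le\eta$.
\end{lem}

\begin{proof}
Since $K_\infty$ is bounded and uniformly continuous, inf-convolution of its components gives a Lipschitz function $G$ within $\eta/2$ of it. By (ii), there is $\ell_0$ such that $K^\eta_\ell(x,\bx_\ell):=G(x,m_{\bx_\ell})$ is within $\eta$ of $K_\ell$ for $\ell>\ell_0$. These kernels are regular because $\dbl(m_{\bx_\ell},m_{\by_\ell})\le\frac2\ell\sum_k\min\{|x_k-y_k|,1\}$. For $\ell\le\ell_0$ we keep $K_\ell$, which satisfies the required inequality with $M=\ell_0\max\{L,2B\}$.
\end{proof}

\begin{lem}[Error estimate]\label{lem:error}
Assume (i), (iii) and (vi). Suppose that the kernels are within $\eta\ge0$ of $M$-regular kernels $K^\eta_\ell$. Let $Y_j=z_j(X_{j,0})$, where the maps $z_j$ are $\Lambda$-Lipschitz with $\Lambda\ge1$, and let $\rho^j=\Law(Y_j)$. For any random vectors $Y'_j$, set
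$$\Delta_i:=\sum_{\ell,\bj_\ell}w^{\ell,N}_{i\bj_\ell}K_\ell(Y_i',Y'_{j_1},\ldots,Y'_{j_\ell})-F_{w^N}[\rho](Y_i,i).$$
Then
$$\sum_i\pi_i\E|\Delta_i|\le3MW\sum_i\pi_i\E|Y_i'-Y_i|+MW\sqrt{\Lambda\varepsilon_N}+2Br_N+2W\eta .$$
\end{lem}

\begin{proof}
Discard the loops in both terms of $\Delta_i$, at a cost $2Br_N$. Replace $K_\ell$ by $K_\ell^\eta$ in both, at a cost $2W\eta$. Then replace $Y'$ by $Y$, at a cost
$$MW\Big(|Y_i'-Y_i|+\sum_jP_{ij}|Y_j'-Y_j|\Big).$$
Since $\pi P\le2\pi$, the last cost gives the first term of the estimate.

The remaining tuples have distinct entries. By independence, what is left of $\Delta_i$ is therefore $G_i-\E[G_i\,|\,Y_i]$, where
$$G_i:=\sum_{(i,\bj_\ell)\text{ not a loop}}w^{\ell,N}_{i\bj_\ell}K^\eta_\ell(Y_i,Y_{j_1},\ldots,Y_{j_\ell}).$$
For $j\ne i$, replacing $Y_j$ by an independent copy $\tilde Y_j$ changes $G_i$ by at most $MWP_{ij}\min\{|Y_j-\tilde Y_j|,1\}$. Moreover, $\E\min\{|Y_j-\tilde Y_j|,1\}^2\le\Lambda\sigma_j$.

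The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum of the mean squares of such changes. Applied to each component and conditionally on $Y_i$, it gives
$$\E\big|G_i-\E[G_i\,|\,Y_i]\big|^2\le M^2W^2\Lambda\sum_jP_{ij}^2\sigma_j .$$
We conclude by the Cauchy--Schwarz inequality and $\sum_i\pi_i\le1$.
\end{proof}

\begin{theo}[Propagation of independence]\label{theo:PI}
Under Assumptions \ref{as:K}, \ref{as:w}, \ref{as:MF} and (vi), for every $T>0$,
\begin{equation}\label{eq:PI}
\frac1N\sum_{i=1}^N\E\sup_{t\le T}|X_i^N(t)-\bar X_i^N(t)|\longrightarrow0 .
\end{equation}
If the kernels are also $M$-regular, the left-hand side is at most
$$2Te^{3MWT}\big(MWe^{LWT/2}\sqrt{\varepsilon_N}+2Br_N\big).$$
\end{theo}

\begin{proof}
Let $X_i^{(n)}$ and $\bar X_i^{(n)}$ be defined like $X_i$ and $\bar X_i$, with the $n$-th iterates in place of the flows. Set
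$$D_n^N:=\sum_i\pi_i\E\sup_{t\le T}|X_i^{(n)}(t)-\bar X_i^{(n)}(t)|,$$
so that $D_0^N=0$. The time derivative of $X_i^{(n+1)}-\bar X_i^{(n+1)}$ is the quantity $\Delta_i$ of Lemma \ref{lem:error}, with $Y'=X^{(n)}(t)$, $Y=\bar X^{(n)}(t)$ and $\Lambda=e^{LWT}$. For $\eta>0$, and $M$ given by Lemma \ref{lem:approx}, we obtain
$$D^N_{n+1}\le T\big(3MWD_n^N+MW\sqrt{\Lambda\varepsilon_N}+2Br_N+2W\eta\big).$$
If $D_n^N\to0$, then $\limsup_ND_{n+1}^N\le2TW\eta$ for every $\eta>0$. By induction, $D_n^N\to0$ for each $n$. Now \eqref{eq:PI} follows from \eqref{eq:picard} and $u\le2\pi$.

For $M$-regular kernels, apply Lemma \ref{lem:error} with $\eta=0$ to $Y'=X(t)$ and $Y=\bar X(t)$, and use Gr\"onwall's lemma.
\end{proof}

Conversely, Assumption \ref{as:MF} is needed even for the one-particle distribution.

\begin{pro}[Necessity of Assumption \ref{as:MF}]\label{pro:necessity}
Let the weights be non-negative, and let Assumptions \ref{as:w} and \ref{as:X} hold. Consider \eqref{eq:system} and \eqref{eq:mckean} in $\R^{d+2}$, with initial data $(X_{i,0}^N,0,0)$. The following are equivalent:
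\begin{enumerate}[label=(\alph*)]
\item $\varepsilon_N\to0$;
\item \eqref{eq:PI} holds for all admissible kernels and all $T$;
\item $\dbl\big(\frac1N\sum_i\Law(X_i^N(1)),\frac1N\sum_i\Law(\bar X_i^N(1))\big)\to0$ for all admissible kernels.
\end{enumerate}
\end{pro}

\begin{proof}
Theorem \ref{theo:PI} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). Write states as $(x,y,z)\in\R^d\times\R\times\R$. For a Lipschitz function $\phi:\R^d\to[-1,1]$, consider the admissible kernels
\begin{equation}\label{eq:test}
K_\ell:=\frac1{W\ell}\sum_{k=1}^\ell\big(0,\ \phi(x_k),\ \chi(y_k)^2+\chi(z_k)\big).
\end{equation}
The coordinate $x$ does not move. Put $S_i:=\sum_jP_{ij}\phi(X_{j,0})$, and let $S^2$ be the vector $(S_i^2)_i$. For $t\le1$, the solution of \eqref{eq:system} is
$$y(t)=tS,\qquad z(t)=\sum_{n\ge1}\frac{2t^{n+2}}{(n+2)!}P^nS^2 .$$
Indeed, these expressions solve $y'=S$ and $z'=P(y^2+z)$, and their entries stay in $[-1,1]$. The solution of \eqref{eq:mckean} is given by the same formulas with $\E S$ in place of $S$.

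Testing the difference of the two measures in (c) against $\chi(y)^2+\chi(z)$ gives exactly
$$\sum_{n\ge0}\frac2{(n+2)!}\sum_i(uP^n)_i\Var(S_i),\qquad\text{where}\quad\Var(S_i)=\sum_jP_{ij}^2\Var\phi(X_{j,0}).$$
All the terms are non-negative, so each term of the series in $n$ tends to zero. By dominated convergence,
\begin{equation}\label{eq:varphi}
\sum_{i,j}\pi_iP_{ij}^2\Var\phi(X_{j,0})\to0 .
\end{equation}

Now take $\phi_a(x)=\chi(x^a/R)$, where $x^1,\ldots,x^d$ are the coordinates of $x$. From $s\le\eta+s^2/(4\eta)$ we get
$$\sigma_j\le2\,\mathbb P(|X_{j,0}|>R)+\eta+\frac{R^2}{2\eta}\sum_{a=1}^d\Var\phi_a(X_{j,0}).$$
By \eqref{eq:varphi} and \eqref{eq:pi},
$$\limsup_N\varepsilon_N\le4\sup_N\sum_j\pi_j\mathbb P(|X_{j,0}|>R)+\eta.$$
This is arbitrarily small by (v).
\end{proof}

\begin{rem}[On the rate]
Take the complete loop-free hypergraph of a single order $\ell$, with degree $W=1$, the kernel \eqref{eq:test}, and {\it i.i.d.}\ data of a fixed law with $\Var\phi(X_{1,0})>0$. Then $P_{ij}=1/(N-1)$ for $j\ne i$, and $y_i-\bar y_i=t(S_i-\E S_i)$ is of exact order $N^{-1/2}$. So the rate $\sqrt{\varepsilon_N}$ is attained at every order $\ell$.

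In particular, the decay $N^{-\ell/2}$ stated in \cite[Section 3]{APP} for the term of order $\ell$ does not hold when $\ell\ge2$, because overlapping hyperedges give correlated contributions. We do not use that estimate. The qualitative conclusion of \cite{APP} is recovered in Theorem \ref{theo:dense}.
\end{rem}

\section{Well-posedness of the Vlasov equation over extended UR-hypergraphons}\label{sec:wp}

\begin{defi}[Distributional solutions]
A solution on a network $(V,w,\mu_0)$ is a Borel family $(\mu_t^\xi)_{t\ge0,\,\xi\in V}\subset\cP(\R^d)$ such that, for every $\xi\in V$, the curve $t\mapsto\mu_t^\xi$ is narrowly continuous and satisfies \eqref{eq:vlasov} in the sense of distributions.
\end{defi}

The equation is imposed for every label because a vanishing fraction of the agents may drive all the others. When the column sums of $P$ are bounded this cannot happen, and null sets of labels can be ignored, see Theorem \ref{theo:rigorous}.

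\begin{theo}[Well-posedness]\label{theo:wp}
For admissible kernels, every network has a unique solution, namely $\mu_t=(Z_t)_\#\mu_0$. It satisfies $\dbl(\mu_t^\xi,\mu_s^\xi)\le BW|t-s|$.
\end{theo}

\begin{proof}
The family $(Z_t)_\#\mu_0$ is a solution by the chain rule. The time regularity follows from the bound on the force.

Conversely, let $\mu$ be a solution. For each $\xi$, the field $F_w[\mu_t](\cdot,\xi)$ is bounded and Lipschitz in $x$, uniformly in $t$. A narrowly continuous solution of the continuity equation with such a field is the push-forward of its initial datum by the flow \cite[Proposition 8.1.8]{AGS}. This flow is Borel in $(t,x,\xi)$, being a limit of Picard iterates. It solves the integral equation of Lemma \ref{lem:picard}, so it equals $Z$.
\end{proof}

\begin{lem}[Pullback of solutions]\label{lem:pullback}
If $h$ is a morphism from $(V,w,\mu_0)$ to $(V',w',\mu_0')$, then the solutions satisfy $\mu_t^\xi=(\mu_t')^{h(\xi)}$ for all $t$ and $\xi$.
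\end{lem}

\begin{proof}
Set $\rho_t^\xi:=(\mu_t')^{h(\xi)}$. By definition, $\bar K[\rho_t](x,e)=\bar K[\mu_t'](x,\cE h(e))$ at every order, finite or not. Integrating against $w^\xi$ gives $F_w[\rho_t](x,\xi)=F_{w'}[\mu_t'](x,h(\xi))$. Hence $\rho$ is a solution on $(V,w,\mu_0)$, and $\rho=\mu$ by uniqueness.
\end{proof}

\section{Stability of the Vlasov equation over extended UR-hypergraphons}\label{sec:stability}

\subsection{The space of types}

\begin{pro}[Universal network]\label{pro:universal}
There is a network $(\Theta,\sw,\sm_0)$, depending only on $d$ and $W$, such that $\sw$ and $\sm_0$ are continuous and every network has a morphism into it.
\end{pro}

\begin{proof}
Let $\Theta_0$ be a point, and let
$$\Theta_{n+1}:=\cP(\R^d)\times\cM_W(\cE(\Theta_n)).$$
Define continuous maps $p_n:\Theta_{n+1}\to\Theta_n$ by taking $p_0$ constant and $p_{n+1}(\lambda,\omega):=(\lambda,(\cE p_n)_\#\omega)$. Let $\Theta:=\varprojlim\Theta_n$, with projections $q_n$. It is a closed subset of $\prod_n\Theta_n$, hence Polish. By (F3), there are unique continuous maps $\sm_0:\Theta\to\cP(\R^d)$ and $\sw:\Theta\to\cM_W(\cE(\Theta))$ such that
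\begin{equation}\label{eq:universal}
q_{n+1}(\theta)=\big(\sm_0^\theta,(\cE q_n)_\#\sw^\theta\big),\qquad n\ge0 .
\end{equation}

Given a network $(V,w,\mu_0)$, let $h_0$ be constant, and set
\begin{equation}\label{eq:type}
h_{n+1}(\xi):=\big(\mu_0^\xi,(\cE h_n)_\#w^\xi\big)\in\Theta_{n+1}.
\end{equation}
These maps are Borel, and $p_n\circ h_{n+1}=h_n$ by induction. So they define a Borel map $h:V\to\Theta$. Comparing \eqref{eq:universal} with \eqref{eq:type}, we see that $\sm_0^{h(\xi)}=\mu_0^\xi$, and that $\sw^{h(\xi)}$ and $(\cE h)_\#w^\xi$ have the same image under every $\cE q_n$. They are equal by (F3).
\end{proof}

We call $h$ the \emph{type map}. It does not involve the kernels. We denote by $\sm_t^\theta$ the solution on the universal network.

\begin{theo}[Stability]\label{theo:stability}
Let the kernels be admissible, and let $(V,w,\mu_0)$ be a network with $w$ and $\mu_0$ continuous. Then $\xi\mapsto(\mu_t^\xi)_{t\le T}$ is continuous from $V$ to $C([0,T],\cP(\R^d))$. In particular, $(\sm_t^\theta)_{t\le T}$ depends continuously on $\theta\in\Theta$.
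\end{theo}

\begin{proof}
We prove by induction that every iterate $Z^{(n)}$ is continuous in $(t,x,\xi)$. This is clear for $n=0$. Suppose that it holds for $n$. By (F1), the family $\rho_t:=(Z_t^{(n)})_\#\mu_0$ is continuous in $(t,\xi)$.

We claim that $\bar K[\rho_t](x,e)$ is continuous in $(t,x,e)$. Let $(t_k,x_k,e_k)\to(t,x,e)$. If $|e|<\infty$, the claim follows from (F1), since products of narrowly convergent measures converge narrowly.

If $|e|=\infty$, we define random measures $M_k$. When $e_k=(\xi_1,\ldots,\xi_\ell)$ is finite, $M_k$ is the empirical measure of independent variables with laws $\rho_{t_k}^{\xi_1},\ldots,\rho_{t_k}^{\xi_\ell}$. Otherwise, $M_k:=\int\rho_{t_k}^\zeta\,e_k(d\zeta)$. Since $|e_k|\to\infty$, (ii) gives
$$\bar K[\rho_{t_k}](x_k,e_k)=\E K_\infty(x_k,M_k)+o(1).$$
Let $M:=\int\rho_t^\zeta\,e(d\zeta)$. For $\phi\in C_b(\R^d)$, the variance of $\langle M_k,\phi\rangle$ is at most $\Vert\phi\Vert_\infty^2/|e_k|$. Its mean is $\int\langle\rho_{t_k}^\zeta,\phi\rangle\,m_{e_k}(d\zeta)$, which tends to $\langle M,\phi\rangle$ by (F1). By (F4), $M_k\to M$ in probability. Hence $\E K_\infty(x_k,M_k)\to K_\infty(x,M)$, which proves the claim.

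By the claim, (F1) and the continuity of $w$, the force $F_w[\rho_t](x,\xi)$ is continuous in $(t,x,\xi)$. So $Z^{(n+1)}$ is continuous, and the induction is complete. By \eqref{eq:picard}, the flow $Z$ is continuous. By (F1), so is $(t,\xi)\mapsto\mu_t^\xi$. The statement follows because $[0,T]$ is compact.
\end{proof}

\subsection{Compactness}

\begin{pro}[Tightness of types]\label{pro:tight}
Assume (iii) and (v). Let $h^N$ be the type maps of the law networks, or those of the empirical networks, and set $\nu_N:=\frac1N\sum_i\delta_{h^N(i)}$. Then the measures $\E\nu_N$ are tight on $\Theta$.
\end{pro}

\begin{proof}
Since $u\le2\pi$, it suffices to show that, for each $n$, the measures
$$\gamma_n^N:=\E\sum_i\pi_i\,\delta_{h_n^N(i)},\qquad N\in\N,$$
are tight on $\Theta_n$. This is trivial for $n=0$. Suppose that it holds for $n$, and consider the two marginals of $\gamma_{n+1}^N$.

For both kinds of network, the first marginal has intensity $\sum_i\pi_i\lambda_i^N$. It is therefore tight, by (v) and (F2). The second marginal has intensity
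$$\Gamma^N:=\E\sum_i\pi_i\,(\cE h_n^N)_\#|w^{N,i}| .$$
By \eqref{eq:Pprofile}, the image of $\Gamma^N$ under $e\mapsto m_e$ has intensity
$$W\,\E\sum_j(\pi P)_j\,\delta_{h_n^N(j)}\le2W\gamma_n^N .$$
These images are tight by (F2). Since $e\mapsto m_e$ is proper, the measures $\Gamma^N$ are tight. One more use of (F2) shows that the second marginals are tight.
\end{proof}

The next lemma brings any limit back to the label space $[0,1]$.

\begin{lem}[Realization on the unit interval]\label{lem:realization}
For every $\nu\in\cP(\Theta)$, there are a network $([0,1],w,\mu_0)$ and a morphism $h$ from it to $\Theta$ that sends Lebesgue measure to $\nu$. If moreover $\iint m_e\,|\sw^\theta|(de)\,\nu(d\theta)\le C'\nu$ for a constant $C'$, then
\begin{equation}\label{eq:column}
\int_0^1\!\!\int m_e(A)\,|w^\xi|(de)\,d\xi\le C'|A|\qquad\text{for every Borel set }A\subset[0,1].
\end{equation}
\end{lem}

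\begin{proof}
Choose a Borel map $h:[0,1]\to\Theta$ with law $\nu$. Choose also a Borel isomorphism $s$ from $\Theta$ onto a Borel subset of the Cantor set \cite[Theorem 15.6]{Kec}. Redefining $h$ on the null set $s(\Theta)$, we may assume that $h\circ s={\rm id}$.

Disintegrate Lebesgue measure along $h$ as $\int\kappa^\theta\,\nu(d\theta)$. Then $h_\#\kappa^\theta=\delta_\theta$ outside a $\nu$-null Borel set. On that set we put $\kappa^\theta:=\delta_{s(\theta)}$, so that the identity holds for every $\theta$.

For $e\in\cE(\Theta)$, define a probability measure $Q^e$ on $\cE([0,1])$ as follows. If $|e|=\ell$ is finite, $Q^e:=\kappa^{e_1}\otimes\cdots\otimes\kappa^{e_\ell}$. Otherwise, $Q^e$ is the Dirac mass at $\int\kappa^\theta\,e(d\theta)$. In both cases,
$$(\cE h)_\#Q^e=\delta_e,\qquad\int m_{e'}\,Q^e(de')=\int\kappa^\theta\,m_e(d\theta).$$
Set $\mu_0^\xi:=\sm_0^{h(\xi)}$ and $w_\pm^\xi:=\int Q^e\,\sw_\pm^{h(\xi)}(de)$. The first identity shows that $h$ is a morphism. Under the additional hypothesis, the second bounds the left-hand side of \eqref{eq:column} by $C'\int\kappa^\theta(A)\,\nu(d\theta)=C'|A|$.
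\end{proof}

\subsection{Stability and compactness in the cut distance}

Let $\mathcal H_W$ be the set of sequences $w=(w_\ell)_{\ell\in\N}$ of Borel functions $w_\ell:[0,1]^{\ell+1}\to[0,W]$. Its symmetric elements are the UR-hypergraphons of \cite{APP}. Let
$$\Vert f\Vert_\square:=\sup_{S_0,\ldots,S_\ell\subset[0,1]}\Big|\int_{S_0\times\cdots\times S_\ell}f\,\Big|.$$
Convergence in the labeled cut distance $d_\square$ of \cite{APP} means that $\Vert w_\ell^n-w_\ell\Vert_\square\to0$ for every $\ell$. Given $\beta_\ell>0$ with $\sum_\ell\beta_\ell=1$, we regard $w\in\mathcal H_W$ as the extended UR-hypergraphon with $w_\ell^\xi=\beta_\ell\,w_\ell(\xi,\bxi_\ell)\,d\bxi_\ell$ and $w_\infty^\xi=0$.

\begin{pro}[Continuity of types]\label{pro:cut}
Let $w^n,w\in\mathcal H_W$. If $d_\square(w^n,w)\to0$ and $d_1(\mu_0^n,\mu_0)\to0$, then the type maps $h^n$ of $([0,1],w^n,\mu_0^n)$ converge in measure to the type map $h$ of $([0,1],w,\mu_0)$.
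\end{pro}

\begin{proof}
We show by induction on $k$ that $h_k^n\to h_k$ in measure. In \eqref{eq:type}, the first component converges by hypothesis. For the second, consider the operator
$$T^{w_\ell}[\psi_1,\ldots,\psi_\ell](\xi):=\int w_\ell(\xi,\bxi_\ell)\prod_a\psi_a(\xi_a)\,d\bxi_\ell.$$
Splitting test functions into positive and negative parts gives
$$\Vert T^{w_\ell^n}-T^{w_\ell}\Vert_{(L^\infty)^\ell\to L^1}\le2^{\ell+1}\Vert w_\ell^n-w_\ell\Vert_\square.$$
Let $f_1,\ldots,f_\ell$ belong to the family (F4) of $\Theta_k$. By the induction hypothesis, $f_a\circ h_k^n\to f_a\circ h_k$ in $L^1$, with a uniform bound. Since $0\le w^n_\ell\le W$, it follows that
$$T^{w_\ell^n}[f_1\circ h_k^n,\ldots,f_\ell\circ h_k^n]\to T^{w_\ell}[f_1\circ h_k,\ldots,f_\ell\circ h_k]\quad\text{in }L^1.$$
By (F4), the part of order $\ell$ of $(\cE h_k^n)_\#w^{n,\xi}$ converges in measure to that of $(\cE h_k)_\#w^\xi$. The orders above $\ell_0$ have mass at most $W\sum_{\ell>\ell_0}\beta_\ell$, uniformly in $n$ and $\xi$. This completes the induction.
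\end{proof}

The following variant of the compactness theorem of Lov\'asz and Szegedy \cite{LS} uses the decomposition of Frieze and Kannan \cite{FK}. See \cite{Zhou,CP} for related statements on graphs.

\begin{lem}[Joint compactness]\label{lem:joint}
Let $w^n\in\mathcal H_W$, and let $\mu_0^n$ be Borel families such that the measures $\int_0^1\mu_0^{n,\xi}\,d\xi$ are tight. Along a subsequence, there are rearrangements $\Phi_n$, an element $w\in\mathcal H_W$ and a family $\mu_0$ such that
$$d_\square(w^{n,\Phi_n},w)\to0,\qquad d_1(\mu_0^{n,\Phi_n},\mu_0)\to0 .$$
Here $\Phi_n$ acts on every label. If the $w^n$ are symmetric, so is $w$.
\end{lem}

\begin{proof}
Fix $m\in\N$. If $\Vert f\Vert_\square>1/m$, there is a box $Q=S_0\times\cdots\times S_\ell$ with $|\int_Qf|>1/m$. Subtracting $\pm\frac1m\mathds 1_Q$ from $f$, with the right sign, lowers $\Vert f\Vert_{L^2}^2$ by at least $1/m^2$. Iterating, we find that $w_\ell^n$ is within $1/m$ in cut norm of a sum $f^n_{\ell,m}$ of $\lceil W^2m^2\rceil$ terms $\pm\frac1m\mathds 1_Q$, some boxes possibly being empty. Along a diagonal subsequence, each sign is eventually independent of $n$.

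List the sides of all these boxes, for all $\ell$ and $m$, as $(S_b^n)_{b\in\N}$, in an order that does not depend on $n$. By (F2), the maps
$$g_n:=\big(\mu_0^n,(\mathds 1_{S_b^n})_b\big):[0,1]\to\cP(\R^d)\times\{0,1\}^{\N}$$
have tight laws. By Lemma \ref{lem:rearr}, along a further subsequence, $g_n\circ\Phi_n$ converges in measure for suitable rearrangements $\Phi_n$. This gives $\mu_0$. It also shows that each rearranged $f^n_{\ell,m}$ converges in $L^1$. Since $m$ is arbitrary, $w_\ell^{n,\Phi_n}$ is a Cauchy sequence in cut norm.

Extract once more, so that each $w_\ell^{n,\Phi_n}$ has a weak-$*$ limit $w_\ell$ in $L^\infty$. The cut norm is weak-$*$ lower semicontinuous, so the convergence holds in cut norm. Bounds and symmetry pass to weak-$*$ limits.
\end{proof}

\section{Mean-field limit}\label{sec:limit}

For a rearrangement $\Phi$, we set
$$\mu_t^{N,\Phi,\xi}:=\delta_{X^N_{i_N(\Phi(\xi))}(t)},\qquad\bar\mu_t^{N,\Phi,\xi}:=\bar\lambda_t^{N,i_N(\Phi(\xi))},\qquad\hat\mu_t^N:=\frac1N\sum_{i=1}^N\delta_{X_i^N(t)} .$$
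The empirical measure $\hat\mu_t^N$ is the $x$-marginal of $\mu_t^{N,\Phi}$.

\begin{theo}[Mean-field limit]\label{theo:rigorous}
Let Assumptions \ref{as:w}, \ref{as:X} and \ref{as:MF} hold. There are a subsequence $N_k\to\infty$, rearrangements $\Phi_k$, an extended UR-hypergraphon $w$ and a Borel family $\mu_0$ with the following property. For all admissible kernels, all $T>0$ and all $p\in[1,\infty)$, the unique solution $\mu$ of \eqref{eq:vlasov}-\eqref{eq:force} satisfies
\begin{equation}\label{eq:conv}
\sup_{t\le T}d_p\big(\E\mu_t^{N_k,\Phi_k},\mu_t\big)\to0,\qquad\E\sup_{t\le T}\dbl\big(\mu_t^{N_k,\Phi_k},\mu_t\big)\to0 .
\end{equation}
In particular, $\E\sup_{t\le T}\dbl\big(\hat\mu_t^{N_k},\int_0^1\mu_t^\xi\,d\xi\big)\to0$.

If $\sum_iP_{ij}\le C$ for all $N$ and $j$, then $w$ satisfies \eqref{eq:column} with $C'=CW$. In that case, changing $\mu_t$ on a null set of labels changes the force only on a null set of labels.
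\end{theo}

\begin{proof}
The limit is constructed first, without reference to the kernels. We then compare it with the auxiliary system, and the auxiliary system with \eqref{eq:system}.

\step{1}{Construction of $w$ and $\mu_0$.}
Let $h^N$ be the type maps of the law networks. By Proposition \ref{pro:tight}, $\nu_{N_k}\to\nu$ along a subsequence. Lemma \ref{lem:realization} provides $w$, $\mu_0$ and a morphism $h$ with law $\nu$. The map $h^N\circ i_N$ has law $\nu_N$. By Lemma \ref{lem:rearr}, there are rearrangements $\Phi_k$ such that
$$g_k:=h^{N_k}\circ i_{N_k}\circ\Phi_k\to h\quad\text{in measure}.$$

For the last assertion, let $\Gamma(\nu):=\iint m_e\,|\sw^\theta|(de)\,\nu(d\theta)$. This measure depends continuously on $\nu$, because $\sw$ and $e\mapsto m_e$ are continuous. By \eqref{eq:Pprofile} and the bound on the column sums,
$$\Gamma(\nu_N)=\frac WN\sum_{i,j}P_{ij}\,\delta_{h^N(j)}\le CW\nu_N.$$
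Hence $\Gamma(\nu)\le CW\nu$, and Lemma \ref{lem:realization} gives \eqref{eq:column}. If $|A|=0$, it follows that for almost every $\xi$ we have $m_e(A)=0$ for $|w^\xi|$-almost every $e$. The force at such $\xi$ does not depend on the values of $\mu_t$ on $A$.

\step{2}{Convergence of the auxiliary system.}
Fix admissible kernels. The laws $\bar\lambda_t^{N,i}$ are the solution on the law network. By Lemma \ref{lem:pullback},
$$\bar\mu_t^{N_k,\Phi_k,\xi}=\sm_t^{g_k(\xi)},\qquad\mu_t^\xi=\sm_t^{h(\xi)} .$$
Theorem \ref{theo:stability} and dominated convergence then give
\begin{equation}\label{eq:step2}
\int_0^1\sup_{t\le T}\dbl\big(\bar\mu_t^{N_k,\Phi_k,\xi},\mu_t^\xi\big)\,d\xi\to0 .
\end{equation}

\step{3}{Convergence of the laws.}
We have $\dbl(\Law(X_i^N(t)),\bar\lambda_t^{N,i})\le\E|X_i^N(t)-\bar X_i^N(t)|$. So Theorem \ref{theo:PI} and \eqref{eq:step2} give the first limit in \eqref{eq:conv} for $p=1$. The other exponents follow from $d_p^p\le2^{p-1}d_1$.

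\step{4}{Convergence of the empirical measures.}
Let $\tilde\mu^k_t$ be defined like $\mu_t^{N_k,\Phi_k}$, with $\bar X$ in place of $X$. By Theorem \ref{theo:PI}, it suffices to prove the second limit in \eqref{eq:conv} for $\tilde\mu^k$.

Fix $t$ and $\varphi\in C_b(\R^d\times[0,1])$. Then $\langle\tilde\mu^k_t,\varphi\rangle$ is a sum of $N_k$ independent variables bounded by $\Vert\varphi\Vert_\infty/N_k$, so its variance tends to zero. Its mean is $\langle\bar\mu_t^{N_k,\Phi_k},\varphi\rangle$, which tends to $\langle\mu_t,\varphi\rangle$ by \eqref{eq:step2}. By (F4), $\dbl(\tilde\mu_t^k,\mu_t)\to0$ in probability. Both curves are $BW$-Lipschitz in time, and $\dbl\le2$. Hence the convergence is uniform on $[0,T]$ and holds in expectation.
\end{proof}

A limit still exists without independence or Assumption \ref{as:MF}. It is then governed by the realized initial states rather than by their laws.

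\begin{theo}[Arbitrary initial data]\label{theo:arbitrary}
Assume only (iii) and (v). There are a subsequence $N_k\to\infty$ and a random element $\nu$ of $\cP(\Theta)$ such that, for all admissible kernels and all $T>0$,
$$(\hat\mu_t^{N_k})_{t\le T}\longrightarrow\Big(\int_\Theta\sm_t^\theta\,\nu(d\theta)\Big)_{t\le T}\qquad\text{in law in }C([0,T],\cP(\R^d)).$$
Every realization of the limit has the form $\int_0^1\mu_t^\xi\,d\xi$, where $\mu$ solves \eqref{eq:vlasov}-\eqref{eq:force} with data $(w,\mu_0)$ depending only on the realization of $\nu$. If the initial data are deterministic, so is $\nu$.
\end{theo}

\begin{proof}
We use the empirical networks. Their type maps depend continuously on the initial states, so $\nu_N$ is a random element of $\cP(\Theta)$. By Proposition \ref{pro:tight} and (F2), $\nu_{N_k}\to\nu$ in law along a subsequence. By Lemma \ref{lem:pullback},
$$\hat\mu_t^N=\int\sm_t^\theta\,\nu_N(d\theta).$$
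The map $\nu\mapsto(\int\sm_t^\theta\,\nu(d\theta))_{t\le T}$ is continuous, by Theorem \ref{theo:stability} and the uniform Lipschitz bound in time. This proves the convergence. The form of the limit follows from Lemmas \ref{lem:realization} and \ref{lem:pullback}.
\end{proof}

The next statement contains the main theorem of \cite{APP}. For dense weights, let $w^N\in\mathcal H_W$ also denote the step functions
$$w_\ell^N(\xi,\bxi_\ell):=N^\ell\,w^{\ell,N}_{i_N(\xi)\,i_N(\xi_1)\cdots i_N(\xi_\ell)}\quad\text{for }\ell<N,\qquad w_\ell^N:=0\quad\text{for }\ell\ge N.$$

\begin{theo}[Dense hypergraphs]\label{theo:dense}
Assume \eqref{eq:dense}. Let the initial data be independent, with $\frac1N\sum_i\lambda_i^N$ tight. There are a subsequence $N_k\to\infty$, rearrangements $\Phi_k$, an element $w\in\mathcal H_W$ and a Borel family $\mu_0$, none depending on the kernels, such that $d_\square(w^{N_k,\Phi_k},w)\to0$ and \eqref{eq:conv} holds. Here $\mu$ solves \eqref{eq:vlasov}-\eqref{eq:force} with $w_\ell^\xi=w_\ell(\xi,\bxi_\ell)\,d\bxi_\ell$ and $w_\infty^\xi=0$. If the weights are symmetric, so is $w$.
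\end{theo}

\begin{proof}
Apply Lemma \ref{lem:joint} to $w^N$ and $\mu_0^{N,\xi}:=\lambda^N_{i_N(\xi)}$. This gives $N_k$, $\Phi_k$, $w$ and $\mu_0$.

Now normalize weights and kernels by $\beta_\ell$ as in Section \ref{ss:examples}. This changes neither the particle system nor the limit equation, and Assumptions \ref{as:K}--\ref{as:MF} hold. The map $i_{N_k}\circ\Phi_k$ is a morphism from the rearranged step network to the law network. By Lemma \ref{lem:pullback}, $\bar\mu^{N_k,\Phi_k}$ is the solution on the former.

By Proposition \ref{pro:cut}, the type maps of the rearranged step networks converge in measure to that of $([0,1],w,\mu_0)$. Lemma \ref{lem:pullback} and Theorem \ref{theo:stability} then give \eqref{eq:step2}. Steps 3 and 4 of the proof of Theorem \ref{theo:rigorous} apply unchanged.
\end{proof}

We finally determine when no subsequence is needed. A \emph{directed hypertree} $H$ is defined recursively. It has a root $o$, which is the tail of finitely many hyperedges $a=(o;v_1,\ldots,v_\ell)$, possibly none. The heads of these hyperedges are the roots of disjoint directed hypertrees $H_{v_k}$.

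Attach a bounded Lipschitz function $\phi_v$ on $\R^d$ to each vertex $v$ of $H$. On any network, define recursively
$$f_H(x,\xi):=\phi_o(x)\prod_{a\text{ with tail }o}g_a(\xi),\qquad g_a(\xi):=\int_{V^\ell}\prod_{k=1}^\ell\big\langle\mu_0^{\xi_k},f_{H_{v_k}}(\cdot,\xi_k)\big\rangle\,w_\ell^\xi(d\bxi_\ell).$$
Given $\nu\in\cP(V)$, the \emph{observable} is
$$\tau_\nu(H,\phi):=\int\langle\mu_0^\xi,f_H(\cdot,\xi)\rangle\,\nu(d\xi).$$
For a UR-hypergraphon and Lebesgue measure, this is the observable $\tau(H,w,\mu_0)$ of \cite{APP} tested against $\bigotimes_v\phi_v$, up to the constant factors $\beta_\ell$. The functions $f_H$ and $g_a$ are bounded and commute with morphisms. On $\Theta$ they are continuous, by (F1). In particular, the observables of the law network with the uniform measure are the numbers $\tau_{\nu_N}(H,\phi)$ computed on $\Theta$.

\begin{theo}[Convergence of the whole sequence]\label{theo:trees}
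Under Assumptions \ref{as:w}, \ref{as:X} and \ref{as:MF}, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every observable of the law networks converges as $N\to\infty$.
\item For every $d'\ge d$, all admissible kernels on $\R^{d'}$ with $K_\infty=0$, and every $t\ge0$, the empirical measure $\hat\mu_t^N$ of the system issued from $(X_{i,0}^N,0)$ converges in probability to a deterministic limit.
\end{enumerate}
\end{theo}

\begin{proof}
Equip $\Theta$ with the continuous initial data $\sm_0^\theta\otimes\delta_0\in\cP(\R^{d'})$, and let $Z$ be its flow. Let $\hat\mu_t[\nu]$ be the image of $\sm_0^\theta(dx)\,\nu(d\theta)$ under $(x,\theta)\mapsto Z_t((x,0),\theta)$.

Along any subsequence with $\nu_N\to\nu$, the observables converge to $\tau_\nu$. By Steps 2--4 of the proof of Theorem \ref{theo:rigorous}, we also have $\hat\mu_t^N\to\hat\mu_t[\nu]$ in probability. The sequence $(\nu_N)$ is tight. It therefore suffices to show that $\tau_\nu=\tau_{\nu'}$ if and only if $\hat\mu_t[\nu]=\hat\mu_t[\nu']$ for all $d'$, all $t$ and all kernels as in (b).

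\step{1}{The observables determine the dynamics.}
Let $\mathcal A$ be the $\sigma$-algebra on $\Theta$ generated by all the functions $g_a$, and let $\mathcal B:=\mathrm{Borel}(\R^d)\otimes\mathcal A$. The functions $f_H$ generate $\mathcal B$. They are stable under products, by gluing roots. If $\tau_\nu=\tau_{\nu'}$, the monotone class theorem shows that $\sm_0^\theta(dx)\,\nu(d\theta)$ and $\sm_0^\theta(dx)\,\nu'(d\theta)$ agree on $\mathcal B$.

Let $\Psi$ be bounded and measurable for $\mathcal C\otimes\mathcal B^{\otimes\ell}$, where $\mathcal C$ is a $\sigma$-algebra on a set of parameters $c$. Then the function
$$(c,\theta)\mapsto\iint\Psi\big(c,(x_1,\theta_1),\ldots,(x_\ell,\theta_\ell)\big)\,d\sm_0^{\theta_1}(x_1)\cdots d\sm_0^{\theta_\ell}(x_\ell)\,\sw_\ell^\theta(d\theta_1,\ldots,d\theta_\ell)$$
is $\mathcal C\otimes\mathcal A$-measurable. Indeed, this holds by the definition of $g_a$ when $\Psi$ is a product of a function of $c$ and of functions $f_H$, and it extends by monotone classes.

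Since $K_\infty=0$, the force is a sum of terms of this form, with $c=(t,x,\theta)$. By induction, each $Z_t^{(n)}((x,0),\theta)$ is $\mathrm{Borel}(\R_+)\otimes\mathcal B$-measurable, and so is the limit $Z$. Hence $\hat\mu_t[\nu]=\hat\mu_t[\nu']$.

\step{2}{The dynamics determine the observables.}
We adapt Butcher's device for isolating an elementary differential \cite{But}. Given $(H,\phi)$, add one coordinate $y^a$ for each hyperedge $a$ of $H$, and let the $x$-components of all the kernels vanish. For $a=(v;v_1,\ldots,v_\ell)$, let the $y^a$-component of $K_\ell$ be
$$\prod_{k=1}^\ell\Big(\phi_{v_k}(x_k)\prod_{b\text{ with tail }v_k}y_k^b\Big),$$
and let it be zero at the other orders. Truncating the variables $y^b_k$ at a large level makes these kernels admissible, with $K_\infty=0$.

By induction from the leaves, $y^a(t)=c_at^{n_a}g_a(\theta)$ for $t\le1$, where $c_a>0$ and $n_a\in\N$ depend only on $H$. These values are bounded, so the truncation is inactive if its level is high enough. Testing $\hat\mu_1[\nu]$ against the truncation of $\phi_o(x)\prod_{a\text{ with tail }o}y^a$ gives $\tau_\nu(H,\phi)$ times a positive constant that depends only on $H$.
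\end{proof}

\begin{rem}[Cut distance and hypertree observables]\label{rem:question}
Suppose that $d_\square(w^n,w)\to0$ in $\mathcal H_W$ and $d_p(\mu^n,\mu)\to0$. By Proposition \ref{pro:cut}, the laws of the type maps converge. Hence all the observables of $(w^n,\mu^n)$ converge to those of $(w,\mu)$.

The converse fails, even up to rearrangement. Take $\mu^\xi\equiv\lambda$ and no hyperedges of order $\ell\ge2$. Compare $w_1\equiv\frac12$ with the indicator function $\bar w_1$ of $[0,\frac12]^2\cup[\frac12,1]^2$. Both have constant degree $\frac12$, so their observables coincide. However, $\Vert w_1^\Phi-\bar w_1\Vert_\square\ge\frac18$ for every $\Phi$. This answers the second question of \cite[Section 8]{APP}. The counterexample is the usual one for fractional isomorphism of graphons, see \cite{GR,Zhou}.
\end{rem}

\section{Conclusions and perspectives}\label{sec:conclusions}

For hypergraphs of bounded weighted degree, a limit of Vlasov type exists along a subsequence for all tight initial data. For independent data, non-negative weights and negligible loops, the limit is described by the initial laws exactly when $\varepsilon_N\to0$. Density, symmetry and regularity beyond Lipschitz play no role.

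Several points remain open. The necessity of Assumption \ref{as:MF} is proved only for non-negative weights, and the proof uses two auxiliary coordinates. We obtain a rate for the propagation of independence, but the convergence to the limit equation comes from compactness and has no rate. Theorem \ref{theo:trees} does not cover $K_\infty\ne0$, since hypertrees with finite hyperedges do not detect $w_\infty$. Finally, bounds on all moments of the degrees do not ensure a deterministic limit, and we do not know whether a stronger integrability condition could replace (iii).

\end{document}
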